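\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{parag}[subsubsection]{}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\Tan}{\mathrm{Tan}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the fractional Frobenius theorem]
{A short proof of the fractional Frobenius theorem for tangency sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
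Let $S$ be a $k$-dimensional surface of class $C^1$, and let $E\subseteq S$ be
a set on which $S$ is tangent to a non-involutive distribution, with
$\one_E\in W^{s,1}(S)$. Alberti, Massaccesi and Merlo proved that
$\Haus^k(E)=0$ if $s>1/2$, or if $S$ is locally a graph with gradient in
$W^{\alpha,q}$ and $\alpha>1-(2-1/q)s$. We derive both statements from one
elementary inequality, obtained by averaging Green's formula over the
translates of a square and applied to a mollification of $\one_E$. The argument
also settles the borderline cases $s=1/2$ and $\alpha=1-(2-1/q)s$, which were
left open. We include a short construction of the counterexamples for all
remaining exponents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Throughout, $V$ is a $C^1$ distribution of $k$-planes on an open set
$\Omega\subseteq\R^n$, with $2\le k<n$. By Frobenius' theorem, a smooth
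$k$-dimensional surface that is everywhere tangent to $V$ avoids the set $N(V)$
where $V$ is not involutive. For a general surface $S$, one asks how much of
$N(V)$ can be occupied by the \emph{tangency set}
\[
\tau(S,V):=\{p\in S:\Tan(S,p)=V(p)\}.
\]

The answer depends on the regularity of $S$. If $S$ is of class $C^{1,1}$, then
$\tau(S,V)\cap N(V)$ is $\Haus^k$-null; see \cite{BPR}, and \cite{AMM0} for
finer information. On the other hand, G.~Alberti's Lusin-type theorem for
gradients \cite{Alb} produces $C^1$ surfaces for which this set has positive
measure, and Z.~Balogh \cite{Bal} gave examples in the Heisenberg group that
are $C^{1,\alpha}$ for every $\alpha<1$. The answer also depends on the
regularity of the set itself: by the work of S.~Delladio \cite{Del1,Del2}, for
a $C^1$ surface every subset of $\tau(S,V)\cap N(V)$ with finite perimeter is
null.

The balance between these two kinds of regularity was found by G.~Alberti,
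A.~Massaccesi and A.~Merlo \cite{AMM}. Our purpose is to give a short proof of
their theorem. As in their paper, a $C^1$ submanifold is of class
$Y^{1+\alpha,q}$ if it is locally the graph of a map with gradient in
$W^{\alpha,q}$.

\begin{theorem}\label{t:main}
Let $S\subseteq\Omega$ be a $k$-dimensional submanifold of class $C^1$, let
$s\in(0,1]$, and let $E\subseteq\tau(S,V)\cap N(V)$ be a Borel set with
$[\one_E]_{W^{s,1}(S)}<\infty$. Then $\Haus^k(E)=0$ in each of the following
cases:
\begin{enumerate}[label={\rm(\roman*)}]
\item $s\ge1/2$;
\item $S$ is of class $Y^{1+\alpha,q}$, where $\alpha\in(0,1)$,
$q\in[1,\infty]$ and
\begin{equation}\label{e:cond}
\alpha\ge1-\Big(2-\frac1q\Big)s.
\end{equation}
\end{enumerate}
\end{theorem}

With strict inequalities this is \cite[Theorems 1.1.3 and 1.1.4]{AMM}. The
cases of equality are left undecided there. For all other exponents the
conclusion fails, as shown in \cite[Theorem 1.1.5]{AMM}; we reprove this too.

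\begin{theorem}\label{t:sharp}
Let $s\in(0,1/2)$, $\alpha\in(0,1)$ and $q\in[1,\infty]$ be such that
\eqref{e:cond} fails. For every non-empty open set $A\subseteq\Omega$ there are
a $k$-dimensional submanifold $S\subseteq\Omega$ of class $Y^{1+\alpha,q}$ and
a compact set $E\subseteq\tau(S,V)\cap A$ with $\one_E\in W^{s,1}(S)$ and
$\Haus^k(E)>0$.
\end{theorem}

Taking $A=N(V)$, we see that Theorem \ref{t:main} gives the exact range of
exponents for every distribution that is not involutive.

One point of formulation needs care. In \cite{AMM} the result is announced in
the abstract, and proved, for submanifolds. The displayed theorems, however,
allow $S$ to be a rectifiable set, with the seminorm of $\one_E$ computed on
$S$. Read literally, that extension is false, because one can take $S=E$
(Remark \ref{r:rect}). Corollary \ref{c:rect} gives a valid version for
rectifiable sets.

\subsection{Future directions}

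Frobenius' theorem holds for integral currents \cite{AMS}, and \cite{AMM} asks
whether it holds for rectifiable currents whose boundary has fractional
regularity. Our argument uses translations in a fixed chart, so it does not
answer this question.

\subsection*{Ideas of the proofs}

Take for $V$ the kernel of $\de x_3+2x_2\,\de x_1-2x_1\,\de x_2$ in $\R^3$. The
graph of $f\in C^1(\R^2)$ is tangent to $V$ where the form
$g:=\de f+2x_2\,\de x_1-2x_1\,\de x_2$ vanishes. Whatever $f$ is, the
circulation of $g$ around a square of side $r$ has modulus $4r^2$. So if a
function $\chi\ge0$ is large at a vertex, then along the boundary of the square
either $\chi$ drops, or $\chi|g|$ has a sizeable integral. Averaging over all
translates of the square and optimizing in $r$ gives, for
$0\le\chi\in C^1_c(\R^2)$,
\begin{equation}\label{e:model}
\Big(\int\chi\Big)^2\le16\int|\nabla\chi|\int\chi|g|.
\end{equation}
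Let $\chi$ be the mollification at scale $h$ of $\one_E$, where $E$ is a
bounded set on which $g=0$. The two factors on the right are $o(h^{s-1})$ and
$O(h^{\alpha+s(1-1/q)})$. Under \eqref{e:cond} their product tends to $0$, and
so $E$ is null. Case (i) is the same computation with $\alpha=0$ and
$q=\infty$.

The reduction to a locality property of the exterior differential, and the use
of Stokes' formula on small rectangles, come from \cite{AMM}, which builds on
\cite{Del1,Del2}. There, good rectangles are selected at almost every point by
means of a slicing formula for fractional seminorms and Dorronsoro's
differentiability theorem for Besov functions. The ranges $s>1/2$,
$\alpha q\le1$, $1<\alpha q<\infty$ and $q=\infty$ are then treated separately,
one of them through a fractional Poincar\'e inequality. Averaging makes the
selection, these tools and the distinction of cases unnecessary.

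Inequality \eqref{e:model} can be seen as an $L^1$ relative of the classical
lower bound for a magnetic Schr\"odinger operator in terms of the field
\cite{AHS}. The estimates for the mollification are standard; compare
\cite{CET}. For Theorem \ref{t:sharp} we follow the scheme of
\cite[Section 4]{AMM}, which descends from \cite{Alb,Bal}, and only simplify
the estimates. The proof of Theorem \ref{t:main} does not use
Section~\ref{s:lusin}.

\section{Notation and preliminary results}

We write $\Leb^k$ and $\Haus^k$ for the Lebesgue and Hausdorff measures, and
$\|\cdot\|_q$ for the norm of $L^q(\R^k)$. The constant $C$ may change from
line to line.

\subsection{Fractional Sobolev spaces}

\begin{parag}[Seminorms]
Let $\nu$ be the measure $|x-y|^{-k}\,dx\,dy$ on $\R^k\times\R^k$. For
$U\subseteq\R^k$ open, $\alpha\in[0,1]$ and $q\in[1,\infty]$, set
\[
[f]_{\alpha,q,U}:=
\bigg\|\frac{|f(x)-f(y)|}{|x-y|^{\alpha}}\bigg\|_{L^q(U\times U,\,\nu)},
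\]
omitting $U$ when $U=\R^k$. For $0<\alpha<1$ this is the seminorm of
$W^{\alpha,q}(U)$, which is the H\"older seminorm if $q=\infty$. Note that
$[f]_{0,\infty,U}$ is finite whenever $f$ is bounded. If $U$ is bounded, $f$ is
Lipschitz and $\alpha<1$, then $[f]_{\alpha,q,U}<\infty$.
\end{parag}

\begin{parag}[Surfaces]\label{p:surf}
For a $k$-dimensional submanifold or rectifiable set $S$, let
\[
[v]_{W^{s,1}(S)}:=\int_S\int_S\frac{|v(p)-v(p')|}{|p-p'|^{k+s}}
\,d\Haus^k(p)\,d\Haus^k(p').
\]
If $\Phi(x)=(x,f(x))$ with $f$ Lipschitz on $U$, the area formula shows that
$[v]_{W^{s,1}(\Phi(U))}$ and $[v\circ\Phi]_{s,1,U}$ are comparable. An embedded
$C^1$ submanifold is \emph{of class $Y^{1+\alpha,q}$} if near each of its
points it is, in suitable orthonormal coordinates, the graph of a $C^1$ map
$f:U\to\R^{n-k}$ with $[Df]_{\alpha,q,U}<\infty$.
\end{parag}

\subsection{Distributions and commutators}

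\begin{parag}[Involutivity]\label{p:inv}
The distribution $V$ is \emph{involutive at $p$} if $[X,Y](p)\in V(p)$ for all
$C^1$ vector fields $X,Y$ tangent to $V$. We denote by $N(V)$ the set where
this fails.

For $i=1,\dots,n$, let $\theta_i(p)$ be the linear form that sends a vector to
the $i$-th coordinate of its orthogonal projection onto $V(p)^\perp$. The
$\theta_i$ are $1$-forms of class $C^1$ on $\Omega$, and their common kernel is
$V$. For $X,Y$ as above, Cartan's formula gives
$\de\theta_i(X,Y)=-\theta_i([X,Y])$. Hence $V$ is involutive at $p$ if and only
if every $\de\theta_i(p)$ vanishes on $V(p)\times V(p)$. In particular $N(V)$
is open.
\end{parag}

\section{Locality of the exterior differential}

In this section $g=\sum_a g_a\,\de x_a$ is a continuous $1$-form on an open set
$U\subseteq\R^k$.

\subsection{Circulation around small squares}

Fix two indices $a\ne b$. Let $\gamma_r(x)$ be the oriented boundary of the
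square $x+[0,r]e_a+[0,r]e_b$ and, when $\dist(x,\R^k\setminus U)>2r$, put
\[
w_r(x):=\frac1{r^2}\int_{\gamma_r(x)}g.
\]
Suppose that the distribution $w:=\partial_ag_b-\partial_bg_a$ belongs to
$L^1_\loc(U)$. Then
\[
w_r(x)=\int_{[0,1]^2}w(x+rt_1e_a+rt_2e_b)\,dt
\qquad\text{for a.e.\ such }x.
\]
Indeed, for the mollifications of $g$ this is Green's formula, and both sides
pass to the limit in $L^1_\loc$. By the continuity of translations in $L^1$,
\begin{equation}\label{e:green}
w_r\to w\quad\text{in }L^1_\loc(U)\text{ as }r\to0.
\end{equation}

The next inequality is the key step.

\begin{proposition}\label{p:loop}
If $0\le\chi\in C^1_c(U)$ and $0<2r<\dist(\supp\chi,\R^k\setminus U)$, then
\begin{equation}\label{e:loop}
\int\chi\min\{1,|w_r|\}\le4r\int|\nabla\chi|+\frac4r\int\chi|g|.
\end{equation}
\end{proposition}

\begin{proof}
Let $x\in\supp\chi$, and let $m$ be the minimum of $\chi$ on $\gamma_r(x)$.
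This curve passes through $x$, so
\[
\chi(x)\min\{1,|w_r(x)|\}\le(\chi(x)-m)+m|w_r(x)|
\le\int_{\gamma_r(x)}\Big(|\nabla\chi|+\frac{\chi|g|}{r^2}\Big)\,d\Haus^1.
\]
Now integrate in $x$. By Fubini's theorem,
$\int_{\R^k}\int_{\gamma_r(x)}\psi\,d\Haus^1\,dx=4r\int\psi$ for every Borel
function $\psi\ge0$.
\end{proof}

\subsection{Locality on sets of finite fractional perimeter}

The following theorem extends \cite[Propositions 3.2.2 and 3.2.3]{AMM} to every
dimension and to the borderline exponents.

\begin{theorem}\label{t:loc}
Let $s\in(0,1)$, $\alpha\in[0,1)$ and $q\in[1,\infty]$ satisfy \eqref{e:cond}.
Suppose that $[g]_{\alpha,q,U}<\infty$, that $\de g\in L^1_\loc(U)$, and that
$g=0$ on a Borel set $E\subseteq U$ with $[\one_E]_{s,1,U}<\infty$. Then
$\de g=0$ almost everywhere on $E$.
\end{theorem}

\begin{proof}
For $h>0$ let
\[
D_h:=\{(x,y)\in U\times U:|x-y|<h,\ \one_E(x)\ne\one_E(y)\}.
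\]
Since $[\one_E]_{s,1,U}$ is finite and the sets $D_h$ decrease to the empty
set, dominated convergence gives
\begin{equation}\label{e:small}
h^{-s}\nu(D_h)\le\int_{D_h}\frac{d\nu}{|x-y|^s}\to0
\qquad\text{as }h\to0.
\end{equation}

Fix $0\le\eta\in C^1_c(U)$. Let $\varphi_h$ be a standard mollifier supported
in $B(0,h)$, and set $\chi_h:=\eta\,(\varphi_h*\one_E)$, with $h$ smaller than
the distance from $\supp\eta$ to $\R^k\setminus U$. Note that
$\varphi_h(z)+h|\nabla\varphi_h(z)|\le C|z|^{-k}$.

Since $\nabla\varphi_h$ has integral zero,
\[
\nabla(\varphi_h*\one_E)(x)
=\int\nabla\varphi_h(x-y)\,\big(\one_E(y)-\one_E(x)\big)\,dy,
\]
and therefore
\begin{equation}\label{e:grad}
\int|\nabla\chi_h|\le C+Ch^{-1}\nu(D_h).
\end{equation}
Next,
\[
\int\chi_h|g|=\iint\eta(x)\,\varphi_h(x-y)\,\one_E(y)\,|g(x)|\,dx\,dy.
\]
The integrand vanishes unless $y\in E$, $x\notin E$ and $|x-y|<h$. In that case
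$(x,y)\in D_h$ and $g(y)=0$. By H\"older's inequality, \eqref{e:small} and
\eqref{e:cond}, for small $h$,
\begin{equation}\label{e:pot}
\begin{split}
\int\chi_h|g|&\le C\int_{D_h}|g(x)-g(y)|\,d\nu
\le Ch^\alpha[g]_{\alpha,q,U}\,\nu(D_h)^{1-1/q}\\
&\le Ch^{\alpha+s(1-1/q)}\le Ch^{1-s}.
\end{split}
\end{equation}

Fix $\lambda>0$ and apply \eqref{e:loop} with $\chi=\chi_h$ and
$r=\lambda h^{1-s}$. By \eqref{e:grad} and \eqref{e:pot}, for small $h$,
\[
\int\chi_h\min\{1,|w_r|\}
\le C\lambda\big(h^{1-s}+h^{-s}\nu(D_h)\big)+\frac C\lambda,
\]
with $C$ independent of $h$ and $\lambda$. Let $h\to0$. Then $r\to0$ and
$\chi_h\to\eta\one_E$ in $L^1$, so \eqref{e:green} and \eqref{e:small} yield
\[
\int_E\eta\min\{1,|w|\}\le\frac C\lambda.
\]
As $\lambda$ and $\eta$ are arbitrary, $w=0$ almost everywhere on $E$. This
holds for every component $w$ of $\de g$.
\end{proof}

\section{A Lusin-type result on Cantor sets}\label{s:lusin}

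\subsection{The statement}

We prove the part of \cite[Theorem 4.1.1]{AMM} that is needed for
Theorem~\ref{t:sharp}.

\begin{theorem}\label{t:lusin}
Let $s,\alpha,q$ be as in Theorem \ref{t:sharp}, and let
$F:\R^k\times\R^{n-k}\to\R^{(n-k)\times k}$ be bounded and Lipschitz. For every
small $\delta>0$ there are a compact set $K\subseteq[0,\delta]^k$ and a map
$u\in C^1_c(\R^k,\R^{n-k})$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Leb^k(K)>0$ and $[\one_K]_{s,1}<\infty$;
\item $[Du]_{\alpha,q}<\infty$ and $\|u\|_\infty\le C\delta$, with $C$
independent of $\delta$;
\item $Du(x)=F(x,u(x))$ for every $x\in K$.
\end{enumerate}
\end{theorem}

\subsection{The construction}

We use the following bound for both the set and the map. If $0<t<1$,
$p\in[1,\infty]$ and $\|f(\cdot+z)-f\|_p\le M\min\{1,|z|/\rho\}$ for all $z$,
then
\begin{equation}\label{e:interp}
[f]_{t,p}\le
M\,\big\||z|^{-t}\min\{1,|z|/\rho\}\big\|_{L^p(|z|^{-k}dz)}=CM\rho^{-t}.
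\end{equation}

\begin{proof}[Proof of Theorem \ref{t:lusin}]
Choose $\sigma\in(s,1/2)$ so close to $s$ that
$\beta:=1-(2-1/q)\sigma>\alpha$. For $\delta<1$ and $j\ge0$ put
\[
r_j:=2^{-j}\delta,\qquad\rho_j:=r_j^{1/(1-\sigma)},
\qquad\text{so that}\quad\rho_j/r_j=\rho_j^\sigma<1.
\]
Every positive power of $\rho_j$ is summable in $j$. The constants below do not
depend on $j$ or $\delta$.

\smallskip
\textsc{Step 1: the set.}
Let $\Delta_j$ be the family of closed dyadic subcubes of $Q_0:=[0,\delta]^k$
with side $r_j$. For $Q\in\Delta_j$, let $c_Q$ be its center and $Q'$ the
concentric closed cube of side $r_j-\rho_j$. Define
\[
G_j:=\bigcup_{Q\in\Delta_j}Q\setminus Q',\qquad
K:=\bigcap_{j\ge0}\bigcup_{Q\in\Delta_j}Q'=Q_0\setminus\bigcup_{j\ge0}G_j.
\]
Then $\Leb^k(G_j)\le k\rho_j^\sigma\Leb^k(Q_0)$, so $\Leb^k(K)>0$ for small
$\delta$. The cubes $Q_0$ and $Q'$, $Q\in\Delta_j$, have total perimeter at
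most $C/r_j=C\rho_j^{\sigma-1}$. Hence
\[
\|\one_{G_j}(\cdot+z)-\one_{G_j}\|_1\le C\rho_j^\sigma\min\{1,|z|/\rho_j\}.
\]
By \eqref{e:interp},
\[
[\one_K]_{s,1}\le[\one_{Q_0}]_{s,1}+\sum_j[\one_{G_j}]_{s,1}
\le[\one_{Q_0}]_{s,1}+C\sum_j\rho_j^{\sigma-s}<\infty.
\]

\textsc{Step 2: the map.}
To each cube $Q$ we attach, recursively, the affine map
\[
P_Q(x):=y_Q+F(c_Q,y_Q)(x-c_Q),
\]
where $y_{Q_0}:=0$, and $y_Q:=P_{\widehat Q}(c_Q)$ if $Q$ has parent
$\widehat Q$. Let $Q\in\Delta_j$ with $j\ge1$. Since $F$ is bounded,
$|c_Q-c_{\widehat Q}|+|y_Q-y_{\widehat Q}|\le Cr_j$. Since $F$ is Lipschitz and
$P_Q-P_{\widehat Q}$ vanishes at $c_Q$, it follows that
\[
|D(P_Q-P_{\widehat Q})|\le Cr_j,\qquad
|P_Q-P_{\widehat Q}|\le Cr_j^2\quad\text{on }Q.
\]
For $Q\in\Delta_j$, $j\ge0$, take a smooth function $\psi_Q$ supported in the
interior of $Q$, equal to $1$ near $Q'$, and with
$|D^i\psi_Q|\le C\rho_j^{-i}$ for $i=0,1,2$. Set
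\[
v_0:=\psi_{Q_0}P_{Q_0},\qquad
v_j:=\sum_{Q\in\Delta_j}\psi_Q\,(P_Q-P_{\widehat Q})\quad(j\ge1),\qquad
u:=\sum_{j\ge0}v_j.
\]
Then $|v_0|\le C\delta$. For $j\ge1$, since $r_j^2/\rho_j=\rho_j^{1-2\sigma}$,
\[
|v_j|\le Cr_j^2,\qquad
|Dv_j|\le Cr_j\one_{Q_0}+C\rho_j^{1-2\sigma}\one_{G_j},\qquad
|D^2v_j|\le C\rho_j^{-2\sigma}\one_{G_j}.
\]
As $\sigma<1/2$, the series converges in $C^1$, and $\|u\|_\infty\le C\delta$.
Moreover $\Leb^k(G_j)\le C\rho_j^\sigma$ and
$r_j=\rho_j^{1-\sigma}\le\rho_j^\beta$, so
\[
\|Dv_j\|_q\le C\rho_j^\beta,\qquad\|D^2v_j\|_q\le C\rho_j^{\beta-1}.
\]
By \eqref{e:interp}, $[Dv_j]_{\alpha,q}\le C\rho_j^{\beta-\alpha}$. This is
summable, and (ii) follows.

\smallskip
\textsc{Step 3: the equation.}
Let $x\in K$, and let $Q_j$ be the cube of $\Delta_j$ with $x\in Q_j'$. These
cubes are nested, and $\psi_{Q_j}=1$ near $x$. The sum $v_0+\dots+v_j$
therefore telescopes to $P_{Q_j}$ near $x$. Hence $c_{Q_j}\to x$,
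$y_{Q_j}\to u(x)$ and
\[
Du(x)=\lim_{j\to\infty}F(c_{Q_j},y_{Q_j})=F(x,u(x)).\qedhere
\]
\end{proof}

\section{Frobenius theorems}

\subsection{From tangency to locality}

\begin{proof}[Proof of Theorem \ref{t:main}]
The statement is local. We may thus assume that $S=\Phi(B)$, where $B$ is a
ball and $\Phi(x)=(x,f(x))\in\Omega$ is of class $C^1$ near $\overline B$. If
$s\ge1/2$, we lower $s$ to $1/2$, which is allowed because $S$ is bounded, and
we take $(\alpha,q)=(0,\infty)$. In all cases, then, $s<1$, condition
\eqref{e:cond} holds and $[Df]_{\alpha,q,B}<\infty$. The set
$E':=\Phi^{-1}(E)$ satisfies $[\one_{E'}]_{s,1,B}<\infty$ by \S\ref{p:surf}.

Let $\theta$ be one of the forms $\theta_i$ of \S\ref{p:inv}, and put
$g:=\Phi^*\theta$. This form is continuous, and it vanishes on $E'$ because
$E\subseteq\tau(S,V)$. Since $\theta\circ\Phi$ is Lipschitz and $Df$ is
bounded,
\[
|g(x)-g(y)|\le C|x-y|+C|Df(x)-Df(y)|,
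\]
so $[g]_{\alpha,q,B}<\infty$. Finally, $\de g=\Phi^*\de\theta$ in the sense of
distributions. Indeed, this identity holds for the mollifications of $\Phi$,
which converge to $\Phi$ in $C^1$.

By Theorem \ref{t:loc}, all the forms $\Phi^*\de\theta_i$ vanish almost
everywhere on $E'$. In other words, for $\Haus^k$-almost every $p\in E$, all
the $\de\theta_i(p)$ vanish on $\Tan(S,p)=V(p)$. Such a point $p$ is not in
$N(V)$. Since $E\subseteq N(V)$, we conclude that $\Haus^k(E)=0$.
\end{proof}

\subsection{Sharpness and rectifiable sets}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Choose coordinates so that $0\in A$ and $V(0)=\R^k\times\{0\}$. Near $0$, the
plane $V(x,y)$ is the graph of a matrix $F(x,y)$ of class $C^1$. After
multiplying by a cutoff function equal to $1$ near $0$, we may assume that $F$
is globally defined, bounded and Lipschitz. Take $K$ and $u$ from Theorem
\ref{t:lusin}, and let
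\[
\Phi(x):=(x,u(x)),\qquad S:=\Phi(\R^k)\cap\Omega,\qquad E:=\Phi(K).
\]
We have $E\subseteq B(0,C\delta)$, so (iii) gives $E\subseteq\tau(S,V)\cap A$
for small $\delta$. The other claims follow from (i), (ii) and \S\ref{p:surf}.
\end{proof}

Now let $S\subseteq\Omega$ be a rectifiable set, that is, a Borel set covered
up to an $\Haus^k$-null set by countably many $k$-dimensional $C^1$
submanifolds $S_i\subseteq\Omega$. As usual, $\Tan(S,p)=\Tan(S_i,p)$ for almost
every $p\in S\cap S_i$, and this defines $\tau(S,V)$ up to a null set.

\begin{corollary}\label{c:rect}
Theorem \ref{t:main} holds for such a set $S$, with the $S_i$ of class
$Y^{1+\alpha,q}$ in case {\rm(ii)}, provided that
\begin{equation}\label{e:rect}
[\one_{S\cap S_i}]_{W^{s,1}(S_i)}<\infty\qquad\text{for every }i.
\end{equation}
In particular, it holds when $S$ is a countable union of such submanifolds.
\end{corollary}

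\begin{proof}
Since $E\subseteq S$, for all $p,p'$ we have
\[
|\one_E(p)-\one_E(p')|\le
\one_S(p)\one_S(p')\,|\one_E(p)-\one_E(p')|+|\one_S(p)-\one_S(p')|.
\]
Hence $[\one_{E\cap S_i}]_{W^{s,1}(S_i)}<\infty$. After removing a null set
from $E\cap S_i$, we apply Theorem \ref{t:main} on $S_i$.
\end{proof}

\begin{remark}\label{r:rect}
Condition \eqref{e:rect} cannot be dropped. Suppose that $N(V)\ne\emptyset$.
Given $\alpha\in(0,1)$ and $q\in[1,\infty]$, apply Theorem \ref{t:sharp} with
$A=N(V)$ and with a sufficiently small value of $s$. The resulting set $E$ has
positive measure, lies in a submanifold of class $Y^{1+\alpha,q}$, and is
tangent to $V$. If we now regard $E$ itself as the rectifiable set $S$, then
$\one_E$ is constant on $S$, so it belongs to $W^{t,1}(S)$ for every $t$.
\end{remark}

\end{document}
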